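\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Existence, Uniqueness and Crystallization of Fermionic Ground States for Nearly Cubic Nonlinear Schr\"odinger Systems in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns ground states of the fermionic system
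\[
-u_i''-\Big(\sum_{k=1}^Nu_k^2\Big)^{p-1}u_i=\mu_iu_i\ \ \text{in }\R,\qquad \int_\R u_iu_j\,dx=\delta_{ij},\quad i,j=1,\dots,N.
\]
We find $\delta>0$, independent of $N$, such that the following hold for $2-\delta<p<2$: (i) a ground state exists for every $N$; (ii) it is unique up to symmetries, and its density has exactly $N$ peaks; (iii) as $N\to\infty$, it converges exponentially fast, away from its two ends, to a periodic insulating state with one particle per cell. The period is asymptotic to $4(2-p)^{-1/2}$ as $p\nearrow2$. For these exponents, this proves the existence and crystallization conjectures of [D. Gontier, M. Lewin and F. Q. Nazar, ARMA, 2021] on the line.
\end{abstract}

\section{Introduction}
Let $1<p<3$ and $N\ge1$. Our subject is the system
\begin{equation}\label{sys}
-u_i''-\rho^{p-1}u_i=\mu_iu_i\ \ \text{in }\R,\qquad \rho=\sum_{k=1}^Nu_k^2,\qquad \int_\R u_iu_j\,dx=\delta_{ij}.
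\end{equation}
Its ground states are the minimizers of
\begin{equation}\label{JN}
J_N=\inf\Big\{\sum_{i=1}^N\int_\R|u_i'|^2-\frac1p\int_\R\rho^p:\ u_i\in H^1(\R),\ \int_\R u_iu_j=\delta_{ij}\Big\}.
\end{equation}
The energy depends only on the projection $P=\sum_i|u_i\rangle\langle u_i|$, and we identify a ground state with this projection. Problem \eqref{JN} describes $N$ fermions held together by a local attraction. It is closely tied to the Lieb--Thirring inequality, see \cite{FGL,LT}.

Gontier--Lewin--Nazar \cite{GLN} proved that for $1<p<2$ ground states exist for infinitely many $N$. They obtained all $N$ when $p$ is below a threshold, for which their estimates give about $1.6$. They conjectured existence for all $N$ if $1<p<2$, and nonexistence for all $N\ge2$ if $2\le p<3$. On the basis of numerical computations, they also predicted that for $p<2$ the particles \emph{crystallize}, that is, ground states become periodic as $N\to\infty$.

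The exponent $p=2$ is integrable. Frank--Gontier--Lewin \cite{FGL} showed that there is then no ground state with $N\ge2$. Guo--Luo--Wei \cite{GLW} classified all finite-energy solutions of the cubic system, and deduced that none of them is orthonormal if $N\ge2$. Building on this classification, Chen--Guo--Luo--Wei \cite{CGLW} proved that for each fixed $N\ge2$ there is $\delta_N>0$ such that a ground state exists for $p\in(2-\delta_N,2)$ and does not exist for $p\in[2,2+\delta_N)$; see also \cite{CGLW0}. They showed moreover that, as $p\nearrow2$ with $N$ fixed, ground states split into $N$ solitons at distances at least of order $(2-p)^{-1/2}$. This is the work closest to ours. Since $\delta_N$ depends on $N$, it gives no exponent for which all particle numbers bind, and it does not reach the limit $N\to\infty$.

Crystallization has been proved for few systems, see the review \cite{BL}. In one dimension these include classical chains \cite{GR}, jellium \cite{BrL}, Thomas--Fermi type models with classical nuclei \cite{BLB}, and the half-filled Peierls lattice \cite{KL}. Explicit periodic optimizers are known in integrable continuum problems \cite{Be,FGLp}. Problem \eqref{JN} contains no classical particle, lattice or long-range force, and the integrable structure is not available for $p<2$. The purpose of this paper is to describe its ground states for all $N$ at once, in a fixed interval of exponents below $2$.

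\subsection{Main results}
Our first result concerns finite systems.

\begin{theorem}\label{thm1}
There exists $\delta>0$ such that the following hold for every $p\in(2-\delta,2)$ and every $N\ge1$.
\begin{enumerate}
\item[(i)] $J_N$ is attained. Moreover, there is $b_p>0$, depending only on $p$, such that
\begin{equation}\label{bind}
J_N\le J_K+J_{N-K}-b_p,\qquad 1\le K<N.
\end{equation}
\item[(ii)] The ground state is unique up to translations. After a translation its density is even, and it has exactly $N$ local maxima.
\end{enumerate}
\end{theorem}

Let $P_N(x,y)$ be the kernel of the ground state with even density. The next theorem identifies its limit.

\begin{theorem}\label{thm2}
Let $p\in(2-\delta,2)$. There exist $L_p>0$ and a positive function $\rho_*$ of minimal period $L_p$, with $\int_0^{L_p}\rho_*=1$, having the following properties.
\begin{enumerate}
\item[(i)] The first Bloch band of $-\frac{d^2}{dx^2}-\rho_*^{p-1}$ is separated by a gap from the rest of the spectrum, and its spectral projection $P_*$ satisfies $P_*(x,x)=\rho_*(x)$.
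\item[(ii)] Put $x_N=\frac{N+1}2L_p$. There are $C,c>0$, depending only on $p$, such that
\begin{equation}\label{cryst}
|P_N(x,y)-P_*(x-x_N,y-x_N)|\le Ce^{-c(NL_p/2-|x|)},\qquad x,y\in\R,\ N\ge1.
\end{equation}
\item[(iii)] There are $e_p<J_1$ and $\sigma_p>0$ such that $J_N=Ne_p+\sigma_p+O(e^{-cN})$.
\end{enumerate}
Furthermore, $\sqrt{2-p}\,L_p\to4$ as $p\nearrow2$.
\end{theorem}

Estimate \eqref{cryst} says more than local convergence. A single periodic profile approximates the ground state across the whole sample, except in two boundary layers of bounded width.

\begin{remark}
The upper endpoint $p=2$ is optimal. For $2<p<3$, the sharp one-dimensional Lieb--Thirring inequality of order $\frac1{p-1}+\frac12$, proved in \cite{OAI} (see \cite{RS} for order one), gives $J_N=NJ_1$ by duality. On the other side, $\delta$ comes from compactness arguments and is not explicit. We do not settle the conjectures of \cite{GLN} in the whole range $1<p<2$.
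\end{remark}

Let us explain the proof. The binding energy of two solitons is about $e^{-2/\sqrt{2-p}}$, so no error proportional to $N$ can be tolerated. All our estimates are therefore local.

We first show that near every point a ground state is close to zero or to one cubic soliton, uniformly in $N$. Its potential is then a chain of distant wells, and $P$ is the projection onto their lowest band. We take the scalar potential as the unknown, which removes the $N(N+1)/2$ constraints.

The distances between the wells are fixed by a conservation law: the \emph{pressure} of a solution vanishes identically. At the middle of a gap of length $D$ we express the pressure through two reflection coefficients, and find that in suitable units it is approximately $16e^{-2D}(1-(2-p)D^2)$. This competition between repulsion and attraction was found, at the level of the energy and for fixed $N$, in \cite{CGLW}. The pressure gives one equation for each gap, without any summation along the chain. Finally, analyticity in the positions turns the error bounds into Lipschitz bounds. The resulting contraction yields uniqueness and periodicity.

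The concavity arguments in Section 2 are taken from \cite{GLN}. The blow-up proof of Lemma \ref{lin} is standard in the theory of multi-bump solutions, see e.g. \cite{AW}.

Section 2 establishes the uniform local profile. Section 3 contains the estimates for chains of wells. Theorem \ref{thm1}(i) is proved in Section 4, and the remaining assertions in Section 5.

\section{Uniform Profile of Ground States}
In this section we identify all local limits of ground states as $p\nearrow2$, with no restriction on $N$.

\subsection{Normalization and a priori bounds}
Put $q=p-1$ and $\eps=2-p$, which is always assumed small. Let
\[
Q(x)=c_q\sech^{1/q}(qx),\qquad U(x)=p\sech^2(qx)=aQ(x)^{2q},
\]
where $c_q$ is determined by $\|Q\|_2=1$ and $a=pc_q^{-2q}$. We write $H_V=-\frac{d^2}{dx^2}-V$. Then $H_UQ=-Q$, and the only other negative eigenvalue of $H_U$ is $-\eps^2$.

The substitution $u_i\mapsto\lambda^{1/2}u_i(\lambda x)$ with $\lambda^{p-3}=a$ turns the energy in \eqref{JN} into $\lambda^2\cE(P)$, where
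\[
\cE(\Gamma)=\Tr\Big(-\frac{d^2}{dx^2}\Gamma\Big)-\frac ap\int_\R\rho_\Gamma^p,\qquad\rho_\Gamma(x)=\Gamma(x,x).
\]
From now on we work with $\cE$, and $J_N$ denotes its infimum over projections of rank $N$. It is classical that $J_1$ is attained at $Q$. As $\eps\to0$ we have $a\to4$, $\lambda\to\frac14$, $Q^2\to\frac12\sech^2$ and $J_1\to-\frac13$. Unless stated otherwise, constants are independent of $N$ and $\eps$, and $o(1)$ refers to $\eps\to0$, uniformly in $N$.

We use the following results of \cite{GLN}. One has $J_N\le J_K+J_{N-K}$, and $J_N$ is attained if this inequality is strict for all $1\le K<N$. A ground state $P$ with density $\rho$ is the projection onto eigenfunctions $u_1,\dots,u_N$ for the $N$ lowest eigenvalues $-E_1\le\dots\le-E_N<0$ of $H_V$, where $V=a\rho^q$.

For any other finite-rank projection $\tilde P$ with density $\tilde\rho$,
\begin{equation}\label{breg}
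\cE(\tilde P)=\cE(P)+\Tr H_V(\tilde P-P)-\frac ap\int_\R\big(\tilde\rho^p-\rho^p-p\rho^q(\tilde\rho-\rho)\big),
\end{equation}
and the last integrand is nonnegative. Removing $u_N$ from $P$ gives
\begin{equation}\label{homo}
-E_N\le J_N-J_{N-1}\le J_1<-\tfrac14.
\end{equation}
With $M=\max V$, the heat kernel bound gives $\rho(x)\le e^{-H_V/M}(x,x)\le C\sqrt M$. Hence $M\le CM^{q/2}$, so that $\rho$, $V$ and all $E_i$ are bounded by a constant. Finally,
\begin{equation}\label{first}
\sum_{i=1}^N\big(u_i'^2-E_iu_i^2\big)+\frac1pV\rho=0\quad\text{in }\R,
\end{equation}
since the left side is integrable and has zero derivative. In particular,
\begin{equation}\label{harn}
|\rho'|\le2\sqrt{E_1}\,\rho\le C\rho.
\end{equation}

\subsection{Local convergence to the cubic soliton}
Given $x<y$, choose $\chi,\xi\ge0$ with $\chi^2+\xi^2=1$ and derivatives bounded by a constant, such that $\chi=1$ on $[x,y]$ and $\chi=0$ outside $[x-1,y+1]$. Put $W=4\chi^2\rho$, and fix a constant $C_0\ge\|W\|_\infty+1$.

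\begin{lemma}\label{def}
For every ground state $P$, the operator $\Gamma=\chi P\chi$ satisfies
\[
\Tr\Big(\Gamma\frac{(H_W+1)^2}{H_W+C_0}\Big)\le C\big(\rho(x)+\rho(y)\big)+o(1)(y-x+2).
\]
\end{lemma}

\begin{proof}
The functional $\tilde\cE(\Gamma)=\cE(\Gamma)-J_1\Tr\Gamma$ is concave, and $J_n-nJ_1$ is nonincreasing in $n$. The operator $\xi P\xi$ is a convex combination of projections of rank at most $N$. Therefore $\tilde\cE(\xi P\xi)\ge\tilde\cE(P)$. On the other hand, the IMS formula and \eqref{harn} give
\[
\tilde\cE(\chi P\chi)+\tilde\cE(\xi P\xi)\le\tilde\cE(P)+C\big(\rho(x)+\rho(y)\big).
\]
Thus $\tilde\cE(\Gamma)\le C(\rho(x)+\rho(y))$. Since $\rho$ is bounded,
\[
\tilde\cE(\Gamma)=\Tr\Gamma\big(H_W+\tfrac13\big)+\tfrac18\int_\R W^2+o(1)(y-x+2).
\]
Let $-\kappa_j^2$ be the negative eigenvalues of $H_W$, and let $n_j\in[0,1]$ be the expectations of $\Gamma$ in the corresponding eigenfunctions. The Lieb--Thirring inequality $\sum_j\kappa_j^3\le\frac3{16}\int W^2$ of \cite{LT} gives $\frac18\int W^2\ge\frac23\sum_jn_j\kappa_j^3$. The first two terms on the right are therefore at least
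\[
\frac13\sum_jn_j(\kappa_j-1)^2(2\kappa_j+1)+\Tr\Gamma\big(H_W+\tfrac13\big)1_{[0,\infty)}(H_W).
\]
This controls the trace in the lemma.
\end{proof}

\begin{lemma}\label{low}
For every $\tau>0$ there is $L>0$ such that, if $\eps$ is small enough, every interval of length $L$ contains a point where $\rho\le\tau$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{def} with $y=x+L$. Cover $[x-1,y+1]$ by $n\le(L+2)/l+1$ consecutive intervals of length $l$. If $\psi\in H^2(\R)$ and $\psi=\psi'=0$ at their $n+1$ endpoints, then
\[
\|\psi\|_2\le C_l\|(H_W+1)\psi\|_2.
\]
This follows from Gronwall's inequality on each interval, and from an integration by parts on the two remaining half-lines, where $W=0$. Hence the spectral subspace $\{|H_W+1|\le1/(2C_l)\}$ has dimension at most $2(n+1)$. Lemma \ref{def} bounds the trace of $\Gamma$ on its complement, so that
\[
\frac1L\int_x^y\rho\le\frac{\Tr\Gamma}L\le\frac2l+C_l'\Big(\frac1L+o(1)\Big).
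\]
Choose first $l$, then $L$, and then $\eps$.
\end{proof}

\begin{proposition}\label{prof}
Let $\eps_n\to0$, and let $\rho_n$ be densities of ground states with arbitrary particle numbers. Then a subsequence converges in $C^2_{\rm loc}(\R)$ to $0$ or to a translate of $\frac12\sech^2$.
\end{proposition}

\begin{proof}
We omit the index $n$. Fix $R,\tau>0$. By Lemma \ref{low}, for large $n$ there are $x\in[-R-L,-R]$ and $y\in[R,R+L]$ with $\rho(x),\rho(y)\le\tau$. Lemma \ref{def} gives
\[
\sum_i\|(H_W+1)\chi u_i\|_{H^{-1}(\R)}^2\le C\tau+o(1).
\]
On $(-R,R)$ we have $(H_W+1)\chi u_i=(1-E_i+V-4\rho)u_i$, and $V-4\rho\to0$ uniformly. Since $\tau$ is arbitrary, $\sum_i(1-E_i)^2\|u_i\|^2_{H^{-1}(-R,R)}\to0$. As $|u_i''|\le C|u_i|$, the norm of $u_i$ in $H^{-1}(-R,R)$ controls its supremum on that interval. Thus $\sum_iE_iu_i^2-\rho\to0$ locally uniformly. By \eqref{first},
\[
\rho''=4\sum_iE_iu_i^2-\Big(2+\frac2p\Big)V\rho=4\rho-12\rho^2+o(1)
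\]
locally uniformly. A subsequence therefore converges in $C^2_{\rm loc}$ to a solution $\rho_\infty\ge0$ of $\rho_\infty''=4\rho_\infty-12\rho_\infty^2$. By Lemma \ref{low} and \eqref{harn}, $\inf\rho_\infty=0$ and $|\rho_\infty'|\le C\rho_\infty$. Hence the first integral $\rho_\infty'^2-4\rho_\infty^2+8\rho_\infty^3$ vanishes, which leaves only the stated solutions.
\end{proof}

\section{Chains of Potential Wells}
This section collects estimates for potentials made of any number of distant wells.

A \emph{configuration} is an increasing family of sites $z=(z_j)_{j\in I}$, where $I\subset\Z$ is a finite or infinite interval. Its gaps and midpoints are $D_j=z_{j+1}-z_j$ and $m_j=\frac12(z_j+z_{j+1})$. Throughout, $d$ denotes a lower bound for the gaps and is assumed large. Put
\[
\rho_z=\sum_jQ^2(\cdot-z_j),\qquad V_z=a\rho_z^q,\qquad U_j=U(\cdot-z_j),\qquad s(x)=\inf_j|x-z_j|.
\]
Since $q<1$ and $|Q'|\le Q$,
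\begin{equation}\label{sub}
0\le V_z-V_{z'}\le\sum_{z_j\notin z'}U_j\quad\text{for }z'\subset z,\qquad|\partial_{z_j}V_z|\le2U_j.
\end{equation}
Let $\varphi$ be the odd function with $\varphi(V)=(V/a)^{1/q}$ for $V\ge0$, and let $\Psi(V)=\int_0^V\varphi=\frac qpV\varphi(V)$.

Fix $\eta=10^{-3}$ and $\beta=1-2\eta$, and assume $\eps\le\eta/10$. Let $\cC$ be the circle $|\kappa-1|=\eta$, and write $\oint$ for $\frac1{2\pi i}\int_\cC$. The kernel of $(H_V+\kappa^2)^{-1}$ is denoted by $G_V(x,y)$. No constant depends on the configuration.

\subsection{The density of the lowest band}

\begin{lemma}\label{green}
There is $c_0>0$ with the following property. If $V$ is complex-valued and $\|V-V_z\|_\infty\le3c_0$, then
\begin{equation}\label{G}
|G_V(x,y)|\le Ce^{-\beta|x-y|},\qquad\kappa\in\cC.
\end{equation}
If $z$ is empty, this also holds inside $\cC$. If $V$ is real and $I$ is finite, the spectrum of $H_V$ in $(-\infty,-\frac14]$ consists of exactly $|I|$ eigenvalues $-\kappa^2$. These $\kappa$ lie inside $\cC$, and they tend to $1$ uniformly as $\|V-V_z\|_\infty\to0$ and $d\to\infty$.
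\end{lemma}

\begin{proof}
The representation by Jost solutions gives $|G_U(x,y)|\le Ce^{-(1-\eta)|x-y|}$ on $\cC$. Let $z_{j(y)}$ be a site nearest to $y$, and put $G^0(x,y)=G_{U_{j(y)}}(x,y)$. If $z$ is empty, use the free kernel instead. Then $(H_V+\kappa^2)G^0=1-M$, where $M(x,y)=(V-U_{j(y)})(x)G^0(x,y)$. For $|x-y|\le d/4$ we have $|V-U_{j(y)}|(x)\le3c_0+Ce^{-d/4}$. Hence
\[
\sup_y\int_\R e^{\beta|x-y|}|M(x,y)|\,dx\le C(c_0+e^{-\eta d/4})\le\tfrac12,
\]
and $G_V=G^0\sum_nM^n$ satisfies \eqref{G}.

For the last assertions, the IMS formula with one cutoff around each site shows that at most $|I|$ eigenvalues lie in $(-\infty,-\frac14]$, and that $H_V\ge-1$ up to an error $C(\|V-V_z\|_\infty+d^{-1})$. Disjointly supported truncations of the functions $Q(\cdot-z_j)$ give $|I|$ eigenvalues that are at most $-1$ up to the same error.
\end{proof}

For such $V$ we define
\[
\cP(V)(x)=\oint2\kappa G_V(x,x)\,d\kappa,\qquad\cK_V(x,y)=\oint2\kappa G_V(x,y)^2\,d\kappa.
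\]
For real $V$, $\cP(V)$ is the density of the projection onto the lowest band. The map $\cP$ is holomorphic in $V$, and its derivative has kernel $\cK_V$. We write $\cN(V)=\varphi(V)-\cP(V)$.

\begin{lemma}\label{dens}
If $\|V-V_z\|_\infty\le c_0$, then
\begin{equation}\label{PK}
|\cP(V)(x)|\le Ce^{-1.99s(x)},\qquad|\cK_V(x,y)|\le Ce^{-1.99\max\{|x-y|,s(x),s(y)\}}.
\end{equation}
Moreover,
\begin{equation}\label{res}
|\cN(V_z)(x)|\le Ce^{-1.9d-\eta s(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $R$ so large that $W=V1_{\{s>R\}}$ satisfies $\|W\|_\infty\le3c_0$. Then $G_W$ is holomorphic inside $\cC$, so $\cP(W)=0$ and $\cK_W=0$. The resolvent identity gives
\[
|G_V-G_W|(x,y)\le C\int_{\{s\le R\}}e^{-\beta(|x-t|+|t-y|)}\,dt.
\]
Together with \eqref{G} and $|x-y|+|x-t|+|t-y|\ge2|x-t|$, this proves \eqref{PK}.

To prove \eqref{res}, we change the potential in three steps. Let $s_2(y)$ be the distance from $y$ to the second nearest site. Then $|V_z-\sum_jU_j|\le Ce^{-2qs_2}$ and $s+s_2\ge d$. By \eqref{PK}, replacing $V_z$ by $\sum_jU_j$ changes $\cP$ by $O(e^{-1.95d})$.

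Next we remove all wells except the nearest one on each side of $x$, say $U_0$ and $U_1$ (one of them may be absent). By \eqref{G}, this changes $\cP(x)$ by $O(e^{-1.99d})$. Finally,
\[
G_{U_0+U_1}-G_{U_0}-G_{U_1}+G_0=G_{U_0+U_1}U_0G_{U_1}U_1G_{U_0}+G_{U_1}U_1G_{U_0}U_0G_0.
\]
On the diagonal, the right side is bounded by $C\iint e^{-2\beta|y-y'|}U_0(y)U_1(y')\le Ce^{-1.99d}$. Since $\cP(U_j)=Q^2(\cdot-z_j)$ and $\cP(0)=0$, we obtain $|\cN(V_z)|\le Ce^{-1.95d}$. We also have $|\cN(V_z)|\le Ce^{-1.99s}$ by \eqref{PK}, and \eqref{res} follows by interpolation.
\end{proof}

\subsection{The pressure in a gap}
Suppose first that $I$ is finite and $V$ is real, and let $\psi_i$ be the normalized eigenfunctions of the lowest band, with eigenvalues $-E_i$. We define the pressure by
\begin{equation}\label{Pi}
\Pi_V=\sum_i\big(\psi_i'^2-E_i\psi_i^2\big)+V\cP(V)-\Psi(V).
\end{equation}
Wherever $V$ is differentiable,
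\begin{equation}\label{Pi'}
\Pi_V'=-\cN(V)V'.
\end{equation}

At a midpoint $m$, put $V^-=V1_{(-\infty,m)}$ and $V^+=V1_{(m,\infty)}$, and introduce the reflection coefficients
\[
r_\pm(\kappa)=2\kappa G_{V^\pm}(m,m)-1.
\]
Lemma \ref{green} applies to $V^\pm$, so that $|r_\pm|\le C\int e^{-2\beta|y-m|}|V(y)|\,dy$ on $\cC$. Let $f_\pm$ be the solutions of $(H_V+\kappa^2)f=0$ decaying at $\pm\infty$, and let $w_\pm=\mp f_\pm'(m)/f_\pm(m)$. Then $w_\pm=\kappa(1-r_\pm)/(1+r_\pm)$. At $x=m-0$, $y=m+0$ we find
\[
(\partial_x\partial_y-\kappa^2)G_V=-\frac{\kappa^2+w_-w_+}{w_-+w_+}=-\kappa-\frac{2\kappa r_-r_+}{1-r_-r_+}.
\]
Taking residues gives
\begin{equation}\label{Pir}
\Pi_V(m)=-\oint\frac{4\kappa^2r_-r_+}{1-r_-r_+}\,d\kappa+V(m)\cP(V)(m)-\Psi(V(m)).
\end{equation}
When $|r_\pm|\le\frac12$, we take \eqref{Pir} as the definition of $\Pi_V(m)$ for infinite configurations, and for complex $V$ with $\operatorname{Re}V(m)>0$.

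\begin{proposition}\label{press}
There are numbers $\alpha_0=16+o(1)$, $\alpha_1=O(\eps)$ and $\alpha_2=32+o(1)$, depending only on $\eps$, such that the function
\begin{equation}\label{Phi}
\Phi(D)=\alpha_0+\alpha_1D-\alpha_2\frac{e^{\eps D}-1-\eps D}\eps
\end{equation}
has the following property. If $V$ is real and $\|V-V_z\|_\infty\le e^{-1.5d}$, then for every gap,
\[
|\Pi_V(m_j)-e^{-2D_j}\Phi(D_j)|\le Ce^{-2.4d}.
\]
\end{proposition}

\begin{proof}
Let $A=\lim_{x\to\infty}e^{2x}Q^2(x)$ and $U_\infty=aA^q=4p$. These are smooth functions of $q$, equal to $2$ and $8$ at $q=1$.

\medskip\noindent\emph{Step 1: One well.} For large $x$, let $r(x,\kappa)$ be the coefficient $r_-$ of the potential $U$ at the point $x$. On $\cC$ we have $r=O(e^{-1.99x})$, and the Riccati equation for $w_-$ becomes
\[
\partial_xr=-2\kappa r+\frac U{2\kappa}(1+r)^2.
\]
Since $U=U_\infty e^{-2qx}(1+O(e^{-2qx}))$, integration gives a function $R(\kappa)$ such that, uniformly on $\cC$,
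\begin{equation}\label{r1}
e^{2\kappa x}r(x,\kappa)=R(\kappa)+\frac{U_\infty}{2\kappa}\int_0^xe^{2(\kappa-q)y}\,dy+O(e^{-1.98x}).
\end{equation}
Inside $\cC$, the function $r(x,\cdot)$ has a single simple pole, which tends to $1$ as $x\to\infty$. By the maximum principle, $(\kappa-1)R(\kappa)$ extends holomorphically to the disc. Moreover, \eqref{PK} gives
\[
\oint r(x,\kappa)\,d\kappa=\cP(U1_{(-\infty,x)})(x)=Q^2(x)+O(e^{-3.9x}).
\]
Comparing with \eqref{r1}, we obtain
\[
R(\kappa)=\frac A{\kappa-1}+R_0+O(\kappa-1).
\]
The number $R_0$ is continuous in $q$ up to $q=1$, because \eqref{r1} is uniform in $q$. For $q=1$ we have $f_-=e^{\kappa x}(\kappa-\tanh x)$, whence
\[
r=\frac{\sech^2x}{2\kappa(\kappa-\tanh x)-\sech^2x},\qquad R(\kappa)=\frac2{\kappa(\kappa-1)}.
\]
Thus $R_0=-2+o(1)$.

\medskip\noindent\emph{Step 2: The reflection coefficients in a gap.} Let $z_j=0$, $D=D_j$ and $h=D/2$. For $y<h$ put
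\[
n(y)=U_\infty e^{-2qy}\big[(1+e^{4(y-h)})^q-1\big]\le Ce^{-qD-2(h-y)}.
\]
Then $a(Q^2(y)+Q^2(y-D))^q-U(y)=n(y)+O(e^{-1.49D})$. Indeed, for $y\le h/2$ both sides are $O(e^{-1.49D})$, while for $y>h/2$ the relative error is $O(e^{-qD/2})$. We insert this into the resolvent identity
\[
r_--r(h,\kappa)=2\kappa\int_{-\infty}^hG_{V^-}(h,y)(V-U)(y)G_{U^-}(y,h)\,dy.
\]
By \eqref{sub} and \eqref{G}, the other wells and $V-V_z$ contribute $O(e^{-1.5d})$. Each of the two Green functions differs from $e^{-\kappa(h-y)}/(2\kappa)$ by $O(e^{-0.49d})$, and $\|n\|_1\le Ce^{-qD}$. The same argument applies to $r_+$. With \eqref{r1}, we conclude that on $\cC$,
\begin{equation}\label{r2}
r_\pm=e^{-\kappa D}\big(R(\kappa)+B(\kappa)\big)+O(e^{-1.45d}),\qquad r_\pm=O(e^{-0.99d}),
\end{equation}
where
\[
B(\kappa)=\frac{U_\infty}{2\kappa}\Big(\int_0^he^{2(\kappa-q)y}\,dy+e^{(\kappa-q)D}\Lambda(\kappa)\Big),\qquad
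\Lambda(\kappa)=\int_0^\infty e^{-2(\kappa-q)t}\big[(1+e^{-4t})^q-1\big]\,dt.
\]
Both functions are holomorphic in the disc, and $\Lambda(1)=\frac14+o(1)$.

\medskip\noindent\emph{Step 3: The residue.} By \eqref{r2}, the first term of \eqref{Pir} equals
\[
e^{-2D}\big[8A^2(D-1)-8A(R_0+B(1))\big]+O(e^{-2.4d}).
\]
By Lemma \ref{dens}, the other two terms add up to
\[
\frac ap\rho_z(h)^p+O(e^{-2.4d})=\frac{2^p}pAU_\infty e^{-pD}+O(e^{-2.4d}).
\]
Put $k=AU_\infty(2^p/p-4\Lambda(1))=16+o(1)$. Collecting terms, we obtain \eqref{Phi} with
\[
\alpha_0=k-8A(A+R_0),\qquad\alpha_2=2AU_\infty-\eps k,\qquad\alpha_1=8A^2-\alpha_2.
\]
These numbers have the stated asymptotics.
\end{proof}

The function $\Phi$ is strictly concave, and $\Phi(t/\sqrt\eps)\to16(1-t^2)$ as $\eps\to0$. It therefore has a unique positive zero $\ell$, and
\begin{equation}\label{ell}
\sqrt\eps\,\ell\to1,\qquad\frac{\Phi(D)}{\ell-D}\ge\frac{\alpha_0}\ell\quad\text{for }D\ge0,\ D\ne\ell.
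\end{equation}

\subsection{A linear estimate}
Let $\zeta(x)=x1_{[-1,1]}(x)$ and $\zeta_j=\zeta(\cdot-z_j)$.

\begin{lemma}\label{lin}
There are $c_1,C>0$ such that the following holds for small $\eps$ and large $d$. Let $z$ be nonempty, and let $V_0,V_1$ be real and continuous, with $\|V_i-V_z\|_\infty\le c_1$ and $V_0\ge e^{-3s}$. Let $\omega=1$ or $\omega(x)=e^{-\eta|x|}$. Then $u=V_1-V_0$ satisfies
\[
\|\omega u\|_\infty\le C\big\|\omega e^{\eta s}\big(\cN(V_1)-\cN(V_0)\big)\big\|_\infty+C\sup_j\omega(z_j)\Big|\int_\R u\zeta_j\Big|.
\]
\end{lemma}

\begin{proof}
We have $\cN(V_1)-\cN(V_0)=bu-\cK u$, where $b$ and $\cK$ are the averages of $\varphi'(V_0+tu)$ and $\cK_{V_0+tu}$ over $t\in[0,1]$. Since $|V_0+tu|\ge V_0/4$ for at least half of these $t$, we have $b\ge ce^{-\eta s}$.

Suppose that the estimate fails along a sequence with $c_1,\eps\to0$ and $d,C\to\infty$. Choose $x_n$ where $\omega|u_n|$ exceeds half of its supremum, and divide $u_n$ by $u_n(x_n)$. Then $u_n(x_n)=1$, and
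\[
|u_n(y)|\le2e^{\eta|y-x_n|},\qquad|b_nu_n-\cK_nu_n|(y)\le o(1)e^{\eta|y-x_n|-\eta s(y)}.
\]
At $y=x_n$, \eqref{PK} gives $1\le Ce^{-s(x_n)/2}+o(1)$, so $s(x_n)$ is bounded. Translate the nearest site to the origin. Then $b_n\to\frac14$ and $\cK_n\to\cK_U$ locally uniformly, where now $q=1$. A subsequence of $u_n$ converges weakly-$*$ on compact sets, and hence locally uniformly by the equation. Its limit $u\ne0$ satisfies
\[
u=4\cK_Uu,\qquad\int_\R u\zeta=0,
\]
and it is bounded by \eqref{PK}.

First-order perturbation theory gives $\cK_Uu=2Q\phi$, where $\phi\perp Q$ and $(H_U+1)\phi=(u-\mu)Q$ for some $\mu\in\R$. Since $u=8Q\phi$, this reads
\[
L_+\phi=-\mu Q,\qquad L_+=-\frac{d^2}{dx^2}+1-6\sech^2x.
\]
Now $L_+(Q+xQ')=-2Q$ and $\langle Q,Q+xQ'\rangle=\frac12$, so $\mu=0$. Thus $\phi\in\ker L_+=\R Q'$, and $u$ is a multiple of $U'$. This is impossible, because $\int U'\zeta<0$.
\end{proof}

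\section{Existence for All Particle Numbers}
In this section we locate the wells of a ground state and prove the binding inequality \eqref{bind}.

\subsection{The shortest gap}

\begin{lemma}\label{str}
Let $V$ be the potential of a ground state with $N$ particles. If $\eps$ is small, there is a configuration $z$ with $N$ sites, all of whose gaps are at least $\ell-1$, such that $v=V-V_z$ satisfies
\begin{equation}\label{eqs}
\cN(V)=0,\qquad\Pi_V=0,\qquad\int_\R V\zeta_j=0\ \ \text{for all }j,
\end{equation}
\begin{equation}\label{vb}
\|v\|_\infty\le e^{-1.8\ell},\qquad|v|\le Ce^{-1.9s},\qquad V\ge e^{-3s}.
\end{equation}
The density has exactly $N$ local maxima.
\end{lemma}

\begin{proof}
Proposition \ref{prof} applies to all translates of ground states. It shows that the local maxima of $\rho$ of height larger than $\frac14$ form a finite configuration $z$, whose gaps tend to infinity as $\eps\to0$, and that $\|V-V_z\|_\infty=o(1)$. This configuration is nonempty by \eqref{homo}. The function $t\mapsto\int U\zeta(\cdot-t)$ has a simple zero at $t=0$. Hence we may move each site by $o(1)$ so that $\int V\zeta_j=0$.

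By Lemma \ref{green} and \eqref{homo}, there are at least $N$ sites, and $E_i=1+o(1)$ for all $i\le N$. Suppose there were more than $N$ sites. Then $H_V$ has a further eigenfunction $u_{N+1}$ with $E_{N+1}=1+o(1)$. Let $\tilde P$ project onto the $N$-dimensional space of functions in $\operatorname{span}\{u_1,\dots,u_{N+1}\}$ vanishing at the first site $z_1$. Then
\[
\Tr H_V(\tilde P-P)\le E_1-E_{N+1}=o(1).
\]
The densities $\rho$ and $\tilde\rho$ are uniformly Lipschitz, with $\rho(z_1)=\frac12+o(1)$ and $\tilde\rho(z_1)=0$. The integral in \eqref{breg} is therefore bounded below by a positive constant, which contradicts minimality. So there are exactly $N$ sites, and $\rho=\cP(V)$. With \eqref{first}, this proves \eqref{eqs}.

Where $V<\frac12$ we have $\rho''\ge2\sum_i(E_i-V)u_i^2>0$. Combined with the $C^2$ convergence near the sites, this shows that $\rho$ has exactly $N$ local maxima.

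The last two bounds in \eqref{vb} follow from \eqref{PK} and \eqref{harn}. We also have $|\int v\zeta_j|=|\int(V_z-U_j)\zeta_j|\le Ce^{-2qd}$. Lemma \ref{lin} with $V_0=V_z$, $V_1=V$ and $\omega=1$, together with \eqref{res}, gives
\[
\|v\|_\infty\le Ce^{-1.9d}.
\]
If $N=1$, then $d$ is arbitrary and $v=0$. Otherwise let $d$ be the shortest gap. Proposition \ref{press} at this gap yields $|\Phi(d)|\le Ce^{-0.4d}$. Since $d$ is large, \eqref{ell} gives first $d\ge\ell/2$, and then $d\ge\ell-1$. The first bound in \eqref{vb} follows.
\end{proof}

\subsection{Closing a long gap}
For a real potential $V$ as in Lemma \ref{green}, with $N$ wells and exponential decay, let $F(V)$ be the sum of the $N$ lowest eigenvalues of $H_V$ plus $\int\Psi(V)$. Young's inequality $V\rho\le\Psi(V)+\frac ap\rho^p$ shows that
\begin{equation}\label{dual}
J_N\le F(V),\quad\text{with equality for the potential of a ground state.}
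\end{equation}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm1}(i)]
Let $\ell+1\le D\le\infty$. Consider finite configurations $z^-$ and $z^+$ with gaps at least $d=\ell-1$, such that $0$ is the last site of $z^-$ and the first site of $z^+$. Let $v^-$ and $v^+$ be $C^1$ functions with bounded derivatives on $(-\infty,D/2)$ and $(-D/2,\infty)$. Assume that they satisfy the first two bounds in \eqref{vb} relative to $z^-$ and $z^+$. For finite $t\in[\ell,D]$ put
\[
z^t=(z^--t/2)\cup(z^++t/2),\qquad
V^t(x)=V_{z^t}(x)+\begin{cases}v^-(x+t/2),&x<0,\\v^+(x-t/2),&x>0.\end{cases}
\]
We claim that
\begin{equation}\label{gain}
\lim_{t\to D}F(V^t)-F(V^\ell)\ge c\,\ell^{-1}e^{-2\ell}.
\end{equation}

By \eqref{sub}, for $x\ne0$,
\[
\partial_tV^t=-\tfrac12\operatorname{sgn}(x)\,\partial_xV^t+O(e^{-qt-2q|x|}).
\]
Moreover, $\|\cN(V^t)\|_\infty\le Ce^{-1.8\ell}$ by Lemma \ref{dens}. The Feynman--Hellmann formula and \eqref{Pi'} then give
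\[
\frac d{dt}F(V^t)=\int_\R\cN(V^t)\,\partial_tV^t=-\tfrac12\big(\Pi_{V^t}(0-)+\Pi_{V^t}(0+)\big)+O(e^{-1.8\ell-qt}).
\]
By Proposition \ref{press}, each of the two pressures differs from $e^{-2t}\Phi(t)$ by $O(e^{-2.4\ell})$. This difference is also $O(e^{-1.8t})$, by \eqref{Pir} and the bound $|V^t|\le Ce^{-1.9s}$. Integrating in $t$, we see that the left side of \eqref{gain} equals
\[
-\int_\ell^De^{-2t}\Phi(t)\,dt+O(\ell e^{-2.4\ell}).
\]
Now \eqref{gain} follows from \eqref{ell}.

We argue by induction on $N$, the case $N=1$ being known. Let $1\le K<N$, and take $(z^\pm,v^\pm)$ from ground states with $K$ and $N-K$ particles, by Lemma \ref{str}. With $D=\infty$ we have $F(V^t)\to J_K+J_{N-K}$. Hence \eqref{dual} and \eqref{gain} give \eqref{bind}. Since all the binding inequalities are strict, $J_N$ is attained.
\end{proof}

\begin{lemma}\label{gaps}
Every gap of the configuration in Lemma \ref{str} satisfies $|D_j-\ell|\le e^{-0.3\ell}$.
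\end{lemma}

\begin{proof}
Suppose $D=D_j\ge\ell+1$. Cut $z$ and $v$ at $m_j$, so that $V^D$ is a translate of $V$. Then \eqref{gain} gives $F(V^\ell)<J_N$, contrary to \eqref{dual}. Thus $|D_j-\ell|\le1$ for all $j$. Proposition \ref{press} gives $|\Phi(D_j)|\le Ce^{-0.4\ell}$, and we conclude by \eqref{ell}.
\end{proof}

\section{Uniqueness and Crystallization}
In this section we compare two solutions, possibly of different lengths, and complete the proofs of both theorems.

We call $(z,V)$ a \emph{chain} if $z$ is a finite or infinite configuration, $V=V_z+v$ is continuous, and for all $j$,
\begin{gather*}
|D_j-\ell|\le e^{-0.3\ell},\qquad\|v\|_\infty\le e^{-1.8\ell},\qquad V\ge e^{-3s},\\
\cN(V)=0,\qquad\Pi_V(m_j)=0,\qquad\int_\R V\zeta_j=0.
\end{gather*}
By Section 4, every ground state gives a chain. Translations and reflections preserve chains.

\subsection{Comparison of two chains}
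We need a consequence of the two-constants theorem and Cauchy's estimate. Let $g$ be holomorphic and bounded by a constant in a fixed disc $|\tau|<c$. Then there is $c'>0$ such that
\begin{equation}\label{two}
|g|\le\mu\ \text{ on }(-c,c)\quad\Longrightarrow\quad|g'|\le C\mu^{0.99}\ \text{ on }(-c',c').
\end{equation}
If the sites are moved by complex amounts of modulus less than a small $c$, each term of $\rho_z$ changes by a factor $1+O(c)$. Thus $V_z$ depends holomorphically on these displacements, and Lemma \ref{green} remains applicable.

\begin{proposition}\label{comp}
Let $(z,V)$ and $(\tilde z,\tilde V)$ be chains with index sets $\{0,1\}\subset\tilde I\subset I$, translated so that $m_0=\tilde m_0=0$. Put $\delta_j=\min\{1,|z_j-\tilde z_j|\}$ for $j\in\tilde I$ and $\delta_j=1$ for $j\in I\setminus\tilde I$. Let $\Delta=\sup_je^{-\eta|z_j|}\delta_j$. Then
\[
|v(x)-\tilde v(x)|\le Ce^{-1.7\ell}\Delta e^{\eta|x|},\qquad|D_0-\tilde D_0|\le e^{-0.1\ell}\Delta.
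\]
\end{proposition}

\begin{proof}
If $\Delta=0$, then $z=\tilde z$, and Lemma \ref{lin} gives $v=\tilde v$. Assume $\Delta>0$, and take $d=\ell-1$. By \eqref{sub}, replacing a site $z_j$ by $\tilde z_j$, or deleting it if $j\notin\tilde I$, changes $V_z$ by at most
\begin{equation}\label{move}
C\delta_j\big(U(\cdot-z_j)+U(\cdot-\tilde z_j)\big).
\end{equation}
The second term is absent if $j\notin\tilde I$. The same bound holds for $\rho_z$ with $Q^2$ in place of $U$.

\medskip\noindent\emph{Step 1: The equation for $\tilde v$ in the configuration $z$.} Fix $x$, and put $\theta=\Delta e^{\eta(|x|-s(x))}$, where $s$ refers to $z$. We claim that
\begin{equation}\label{claim}
|\cN(V_z+\tilde v)(x)|\le Ce^{-1.7\ell}\theta.
\end{equation}
The left side is always $O(e^{-1.8\ell})$ by Lemma \ref{dens}, so we may assume $\theta<e^{-0.1\ell}$.

Let $z_i$ be a site nearest to $x$. Since $z_0<0<z_1$, we have $|z_i|\le|x|-s(x)+2\ell$, and hence
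\[
\delta_j\le\theta e^{\eta(2\ell+|z_j-z_i|)}.
\]
Call $j$ \emph{near} if $|j-i|\le10$, and \emph{far} otherwise. Near indices satisfy $\delta_j\le\theta':=\theta e^{0.013\ell}\le e^{-0.08\ell}$, so they belong to $\tilde I$. For far indices, both $z_j$ and $\tilde z_j$ lie at distance at least $s(x)+(|j-i|-2)d$ from $x$. By \eqref{move} it follows that $|\rho_z-\rho_{\tilde z}|(x)\le C\theta'\rho_z(x)$.

For any configuration $y$, write
\[
\cN(V_y+\tilde v)=\big[\varphi(V_y+\tilde v)-\varphi(V_y)\big]+\big[\rho_y-\cP(V_y+\tilde v)\big].
\]
The left side vanishes for $y=\tilde z$. We estimate the change of each bracket at $x$ as $y$ passes from $z$ to $\tilde z$.

For bounded $W>0$ and $|w|\le1$ we have $W|\varphi'(W+w)-\varphi'(W)|\le C|w|$, as one sees by treating $|w|\le W/2$ and $|w|>W/2$ separately. The first bracket therefore changes by at most
\[
C\|\tilde v\|_\infty\,|\log V_z(x)-\log V_{\tilde z}(x)|\le Ce^{-1.8\ell}\theta'.
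\]
For the second bracket, define $y^\tau$ by $y_j^\tau=z_j+\tau(\tilde z_j-z_j)/\theta'$ for near $j$, and $y^\tau_j=z_j$ for far $j$. The bracket is holomorphic and bounded for $|\tau|<c$. For real $\tau$ it is $O(e^{-1.8\ell})$ by Lemma \ref{dens}. By \eqref{two}, it changes by at most $Ce^{-1.78\ell}\theta'$ between $\tau=0$ and $\tau=\theta'$. The passage from $y^{\theta'}$ to $\tilde z$ involves only far sites. By the resolvent identity, \eqref{G} and \eqref{move}, it contributes $O(e^{-5\ell}\theta)$. This proves \eqref{claim}.

\medskip\noindent\emph{Step 2: The bound for $u=\tilde v-v$.} The centering conditions give, for $i\in\tilde I$,
\[
\int_\R u\zeta_i=\int_\R\tilde v\,\big(\zeta_i-\zeta(\cdot-\tilde z_i)\big)+\int_\R\big(V_{z-z_i}-V_{\tilde z-\tilde z_i}\big)\zeta.
\]
Take $x=z_i$ in Step 1, so that $\theta=\Delta e^{\eta|z_i|}$. If $\theta<e^{-0.1\ell}$, then $i\in\tilde I$ and the first integral is $O(e^{-1.8\ell}\theta')$. So is the second, by \eqref{move}, since the two shifted configurations share the site $0$. If $\theta\ge e^{-0.1\ell}$, we simply use $\|u\|_\infty\le2e^{-1.8\ell}$. In both cases $|\int u\zeta_i|\le Ce^{-1.7\ell}\theta$. Lemma \ref{lin}, with $V_0=V$, $V_1=V_z+\tilde v$ and $\omega=e^{-\eta|x|}$, now gives the first assertion.

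\medskip\noindent\emph{Step 3: The gap.} If $\Delta\ge e^{-0.1\ell}$, the second assertion follows from the definition of a chain. Otherwise put $\theta'=\Delta e^{0.013\ell}$, and define $y^\tau$ as above with $i=0$. The gap $D^\tau=y_1^\tau-y_0^\tau$ has midpoint $0$ for all $\tau$. Set
\[
W^\tau=V_{y^\tau}+v+\frac\tau{\theta'}\,u1_{[-5\ell,5\ell]},\qquad g(\tau)=\Pi_{W^\tau}(0)-e^{-2D^\tau}\Phi(D^\tau).
\]
For $|\tau|<c$, Step 2 gives $\|W^\tau-V_{y^\tau}\|_\infty\le Ce^{-1.7\ell}$, which is much smaller than $V_z(0)$. Thus $g$ is holomorphic and bounded. For real $\tau$ it is $O(e^{-2.4\ell})$ by Proposition \ref{press}. Hence \eqref{two} gives $|g(\theta')-g(0)|\le e^{-2.3\ell}\Delta$.

Now $W^0=V$, so $\Pi_{W^0}(0)=0$. The potential $W^{\theta'}$ differs from $\tilde V$ only through the far sites and through $u1_{\{|x|>5\ell\}}$. By \eqref{Pir}, the resolvent identity and $\Pi_{\tilde V}(0)=0$, we get $\Pi_{W^{\theta'}}(0)=O(e^{-5\ell}\Delta)$. Consequently,
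\[
|e^{-2D_0}\Phi(D_0)-e^{-2\tilde D_0}\Phi(\tilde D_0)|\le2e^{-2.3\ell}\Delta.
\]
By \eqref{Phi} and \eqref{ell}, the derivative of $e^{-2D}\Phi(D)$ is at most $-c\,\ell^{-1}e^{-2\ell}$ for $|D-\ell|\le e^{-0.3\ell}$. This completes the proof.
\end{proof}

\subsection{The periodic limit}
Consider two chains with $\tilde I\subset I$. Call the gap $k$ of $z$ \emph{common} if $k,k+1\in\tilde I$. Put $t_k=|D_k-\tilde D_k|$ for common gaps, and $t_k=1$ for the others. Let $\Delta_i$ be the quantity $\Delta$ obtained by aligning the chains at the midpoint of a common gap $i$. With this alignment, $\delta_j\le\sum_{|k-i|\le|j-i|}t_k$ and $|z_j-m_i|\ge|j-i|\ell/3$. Setting $\vartheta=e^{-\eta\ell/4}$, we obtain from Proposition \ref{comp} that
\begin{equation}\label{rec}
\Delta_i\le\sup_k\vartheta^{|k-i|}t_k,\qquad t_i\le e^{-0.1\ell}\Delta_i.
\end{equation}
We now fix $\delta$ so small that all the preceding results hold for $0<\eps<\delta$. In what follows, constants may depend on $p$.

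\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm1}(ii)]
If $\tilde I=I$, then \eqref{rec} gives $\sup_kt_k\le e^{-0.1\ell}\sup_kt_k$. So the gaps coincide, $\Delta_i=0$, and $v=\tilde v$ by Proposition \ref{comp}. Thus \emph{two chains with the same index set, having at least two sites, differ by a translation}. For $N=1$ we have already seen that $v=0$. A ground state is determined by its potential, so it is unique up to translations. Comparing it with its reflection shows that its density is even about the centre of its configuration. The local maxima were counted in Lemma \ref{str}.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm2}]
Let $(z^N,V_N)$ be the chain of the even ground state with $N$ particles. By \eqref{harn}, the potentials $V_N$ are uniformly Lipschitz. Along a subsequence of odd $N$, the sites, counted from the central one, converge, and $V_N$ converges locally uniformly. By \eqref{G} and \eqref{Pir}, the limit $(z^*,V_*)$ is a chain with index set $\Z$. Compare it with the same chain relabelled by $j\mapsto j+1$. The preceding proof shows that all its gaps equal one number $\ell_*$, and that $V_*$ is $\ell_*$-periodic. The period is minimal, since $V_*$ is close to $V_{z^*}$. Put $\rho_*=\varphi(V_*)=\cP(V_*)$ and $P_*=\oint2\kappa G_{V_*}\,d\kappa$.

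Next let $\tilde I$ be finite and different from $I$, and let $n_i$ be the distance from $i$ to the nearest gap that is not common. The number $M=\sup_k\vartheta^{-n_k}t_k$ is finite and at least $1$. For common $i$, \eqref{rec} gives $\Delta_i\le M\vartheta^{n_i}$ and $t_i\le e^{-0.1\ell}M\vartheta^{n_i}$. Therefore $M=1$, and
\begin{equation}\label{decay}
t_i\le\Delta_i\le\vartheta^{n_i}.
\end{equation}

We apply this to $(z^*,V_*)$ and $(z^N,V_N)$, with $\tilde I=\{1,\dots,N\}$ and $n_i=\min\{i,N-i\}$. Summing the gaps outward from the centre gives
\[
\Big|z_j^N-\Big(j-\frac{N+1}2\Big)\ell_*\Big|\le C\vartheta^{\min\{j,N+1-j\}}.
\]
Using Proposition \ref{comp} and \eqref{move} around each midpoint, we obtain
\begin{equation}\label{VN}
\Big|V_N(x)-V_*\Big(x-\frac{N+1}2\ell_*\Big)\Big|\le Ce^{-c(N\ell_*/2-|x|)}.
\end{equation}
This is trivially true for $|x|\ge(N-1)\ell_*/2$. The resolvent identity and \eqref{G} turn \eqref{VN} into \eqref{cryst}, which proves (ii).

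The density of $P_N$ decays exponentially beyond the last sites, uniformly in $N$. Integrating \eqref{cryst} on the diagonal thus gives $N=N\int_0^{\ell_*}\rho_*+O(1)$, so $\int_0^{\ell_*}\rho_*=1$. The IMS bound in the proof of Lemma \ref{green} shows that $H_{V_*}$ has no spectrum below the part enclosed by the contour, and the contour lies in the resolvent set. Hence $P_*$ projects onto an isolated lowest part of the spectrum with one state per cell, which is the first Bloch band. This proves (i).

For (iii), stationarity under dilations gives $J_N=-(1-\frac q2)\frac ap\int\rho_N^p$, where $\rho_N=\varphi(V_N)$. Apply \eqref{decay} with $\tilde I=\{1,\dots,N\}$ and $I=\{1,\dots,N+1\}$, so that $n_i=N-i$. Let $k=\lfloor N/2\rfloor$, and align the first midpoints of the two chains at $0$. Between the first and the $k$-th midpoints, the two potentials differ by $O(e^{-cN})$. For $x<0$ they differ by $O(e^{-cN+\eta|x|})$, and both decay exponentially. Hence the integrals of $\rho_N^p$ and $\rho_{N+1}^p$ to the left of their $k$-th midpoints differ by $O(e^{-cN})$. By reflection, the same holds for the parts containing the last $N-k$ sites. One central cell of the longer chain remains, and \eqref{VN} applies to it. Therefore
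\[
J_{N+1}-J_N=e_p+O(e^{-cN}),\qquad e_p=-\Big(1-\frac q2\Big)\frac ap\int_0^{\ell_*}\rho_*^p.
\]
Summation gives $J_N=Ne_p+\sigma_p+O(e^{-cN})$. Letting $N\to\infty$ in \eqref{bind}, with $K=1$ and with $K=\lfloor N/2\rfloor$, we obtain $e_p<J_1$ and $\sigma_p>0$.

Finally, in the units of \eqref{JN} the period is $L_p=\ell_*/\lambda$. Since $|\ell_*-\ell|\le e^{-0.3\ell}$ and $\lambda\to\frac14$, \eqref{ell} gives $\sqrt{2-p}\,L_p\to4$.
\end{proof}

\end{document}
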